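# A short proof of the clique-factor theorem for graphs with small $\ell$-independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Han, Kim, Wang and Yang determined the asymptotic minimum degree that forces a $K_r$-factor in a graph with sublinear $\ell$-independence number, for $r>\ell\ge 3r/4$. We give a short, self-contained proof, valid in the slightly larger range $\ell\ge(3r-2)/4$. It does not use Szemerédi's regularity lemma, any earlier tiling theorem or absorbing lemma, or robustly matchable bipartite graphs.

## 1. Introduction

A *$K_r$-factor* of a graph is a partition of its vertex set into $r$-cliques. Let $\alpha_\ell(G)$ be the largest size of a vertex set of $G$ containing no $\ell$-clique. Let $\mathrm{RT}_\ell(n,K_t,x)$ be the maximum number of edges in an $n$-vertex $K_t$-free graph with $\alpha_\ell\le x$, taken to be $0$ if there is no such graph. The *Ramsey–Turán density* is
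$$
\varrho_\ell(t)=\lim_{\alpha\to0}\ \limsup_{n\to\infty}\ \mathrm{RT}_\ell(n,K_t,\alpha n)\Big/\binom n2 .
$$

Nenadov and Pehova [12] asked what minimum degree forces a $K_r$-factor when $\alpha_\ell(G)=o(n)$. Our subject is the following answer for large $\ell$.

**Theorem 1** (Chang, Han, Kim, Wang and Yang [2]). *Let $r>\ell\ge\frac34r$ and $\mu>0$. There is $\alpha>0$ such that, for all sufficiently large $n$ divisible by $r$, every $n$-vertex graph $G$ with*
$$
\delta(G)\ge\Big(\frac1{2-\varrho_\ell(r-1)}+\mu\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\alpha n
$$
*has a $K_r$-factor. The degree condition is asymptotically best possible.*

### Previous work

The threshold is also known in the following cases:

- $(r,\ell)=(3,2)$, by Balogh, Molla and Sharifzadeh [1];
- $\ell=r-1$, by Nenadov and Pehova [12];
- $\ell=2$, by Knierim and Su [9];
- $\ell=r-2$, by Chen, Han and Yang [3].

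Han, Hu, Wang and Yang [7] treat all $r>\ell\ge2$ under a stronger hypothesis, such as $\alpha_\ell(G)\le n^{c}$ with $c<1$.

To my knowledge, the only previous proof of Theorem 1 in its full range is the original one. It applies the regularity lemma three times and uses a random partition of a weighted reduced graph. It also quotes Komlós's tiling theorem, three lemmas on lattice-based absorption from [8], and the absorbing lemma of [12], which rests on Montgomery's robustly matchable bipartite graphs [11].

### What is new

The contribution of this paper is a proof that needs none of those tools. It gives the following statement at no extra cost.

**Theorem 2.** *Let $r>\ell\ge2$, and put*
$$
\varrho=\varrho_\ell(r-1),\qquad \tau=\max\Big\{\frac1{2-\varrho},\ \frac{2(r-\ell)-1}{r}\Big\}.
$$
*For every $\mu>0$ there is $\alpha>0$ such that, for all sufficiently large $n$ divisible by $r$, every $n$-vertex graph $G$ with $\delta(G)\ge(\tau+\mu)n$ and $\alpha_\ell(G)\le\alpha n$ has a $K_r$-factor.*

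If $\ell\ge(3r-2)/4$, the second term in the maximum is at most $1/2$, so $\tau=1/(2-\varrho)$. Thus Theorem 2 and the lower bound in Section 7 imply Theorem 1. The only outside results used are Chernoff's inequality and, in Section 7, Turán's theorem.

There are four simplifications.

1. A maximum tiling is already almost perfect, since otherwise one tile can be replaced by two (Section 3).
2. The other two uses of the regularity lemma are replaced by one extremal choice of a vertex set (Section 4).
3. The lattice machinery is replaced by a shortest path in a graph with bounded independence number (Section 5).
4. Montgomery's template is replaced by a list of vertices cut into consecutive blocks (Section 6).

### Ideas taken from elsewhere

We follow the absorption method of Rödl, Ruciński and Szemerédi [13], with a random reservoir as in [11, 12]. Our chains are the reachability notion of Lo and Markström [10], and the plan of finding a few reachability classes and joining them comes from [6, 8]. The count in Lemma 3 is standard in Ramsey–Turán theory [4] and is also used in [2]. Lemma 6 is an energy argument in the spirit of Frieze and Kannan [5]. Lemmas 7 and 8 are elementary counterparts of the reduced-graph arguments in Sections 5 and 6 of the arXiv version of [2]. We prove everything that we use from these sources.

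## 2. Conventions

Sections 2–6 prove Theorem 2. After rescaling $\mu$, we may assume that $G$ has vertex set $V$, that $r$ divides $n=|V|$, and that
$$
\delta(G)\ge(\tau+3\mu)n,\qquad \alpha_\ell(G)\le\alpha n .
$$
In particular $\frac12\le\tau<1$ and $\mu<\frac16$. Put $s=r-\ell$. Then
$$
2s-1\le\tau r,\qquad s-1\le\tau\ell,\qquad (2-\varrho)\tau\ge1, \tag{1}
$$
where the second inequality follows from the first because $s\ge\tau s$.

Fix the constants
$$
\varepsilon=\frac{\mu^5}{6},\qquad c=2^{-1/\varepsilon^3},\qquad k=\Big\lceil\frac1{c\varepsilon}\Big\rceil,\qquad \gamma=\frac\varepsilon k,\qquad p=\frac{\gamma}{18kr^24^r}.
$$
We take $\alpha$ sufficiently small and $n$ sufficiently large in terms of $r,\ell,\mu$. The error term
$$
b=r2^r\big(\alpha_\ell(G)+\ell\big)
$$
is then as small a fraction of $n$ as we wish.

A vertex set is *tileable* if it is a disjoint union of $r$-cliques. For $Y,Z\subseteq V$, **not necessarily disjoint**, $e(Y,Z)$ is the number of ordered pairs $(y,z)\in Y\times Z$ with $yz\in E(G)$.

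## 3. A maximum tiling is almost perfect

**Lemma 3.** *Let $Y,Z\subseteq V$.*

*(a) Let $K$ be a clique with $|K|\le r$, and let $j\in\{1,2\}$. If $e(K,Z)>(js-1)|Z|+b$, then $K\cup Z$ contains $j$ disjoint $r$-cliques, each meeting $K$.*

*(b) If no $r$-clique in $Y\cup Z$ meets $Y$, then $e(Y,Z)\le\tau|Y||Z|+bn$.*

*Proof.* (a) More than $b/r$ vertices of $Z$ have at least $js$ neighbours in $K$. So some $js$-set $S\subseteq K$ has more than $\alpha_\ell(G)+\ell$ common neighbours in $Z$. These contain $j$ disjoint $\ell$-cliques. Extend each by its own $s$ vertices of $S$.

(b) Cover all but at most $\alpha_\ell(G)$ vertices of $Y$ by disjoint $\ell$-cliques in $Y$, and apply (a) with $j=1$ to each. By (1),
$$
e(Y,Z)\le\frac{|Y|}{\ell}\big((s-1)|Z|+b\big)+\alpha_\ell(G)\,n\le\tau|Y||Z|+bn.\qquad\square
$$

**Lemma 4.** *Every $V'\subseteq V$ with $|V'|\ge(1-\mu)n$ has a tileable subset that misses at most $b/\mu$ of its vertices.*

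*Proof.* Take a largest family of disjoint $r$-cliques in $V'$, and let $L\subseteq V'$ be the uncovered set. No member $K$ of the family can be replaced by two $r$-cliques in $K\cup L$. So Lemma 3(a) and (1) give $e(K,L)\le\tau|K||L|+b$. Since $L$ contains no $r$-clique, Lemma 3(b) gives $e(L,L)\le\tau|L|^2+bn$. Summing and using the minimum degree,
$$
(\tau+2\mu)n|L|\le e(V',L)\le\tau n|L|+2bn .
$$
Hence $|L|\le b/\mu$. $\square$

## 4. Two ways to exchange vertices

If $N(u)\cap N(v)$ contains an $(r-1)$-clique, then either $u$ or $v$ can complete it to a tile. Lemmas 7 and 8 provide two sources of such pairs.

We first record how $\varrho$ enters the proof. For $T\subseteq V$ let
$$
q(T)=e(T,T)-\varrho|T|^2=\sum_{(x,y)\in T^2}\big(\mathbf 1_{xy\in E(G)}-\varrho\big).
$$
Each summand has absolute value at most $1$.

**Lemma 5.** *(a) If $|T|\ge\tau n$, then $q(T)\ge\mu n^2$.*

*(b) If $q(T)\ge\varepsilon n^2$, then $T$ contains an $(r-1)$-clique.*

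*In particular, every set of at least $\tau n$ vertices contains an $(r-1)$-clique.*

*Proof.* (a) Each vertex has at least $\delta(G)-n+|T|$ neighbours in $T$. So, by (1),
$$
q(T)\ge|T|\big(\delta(G)-n+(1-\varrho)|T|\big)\ge|T|\big((2-\varrho)\tau-1+3\mu\big)n\ge\mu n^2 .
$$

(b) We have $|T|\ge\sqrt\varepsilon\,n$. The graph $G[T]$ has at least $(\varrho+\varepsilon)\binom{|T|}2$ edges, and $\alpha_\ell(G[T])\le(\alpha/\sqrt\varepsilon)|T|$. Since $\alpha$ is small and $n$ is large, the definition of $\varrho$ gives the clique. $\square$

For nonempty $X\subseteq V$, define $f_X\colon V\to[0,1]$ by $f_X(v)=|N(v)\cap X|/|X|$. Thus
$$
\sum_{z\in Z}f_X(z)=\frac{e(X,Z)}{|X|}
$$
is the average number of neighbours in $Z$ of a vertex of $X$. Call $X$ *homogeneous* if
$$
\sum_{v\in V}|f_{X'}(v)-f_X(v)|\le\varepsilon n\qquad\text{for all }X'\subseteq X\text{ with }|X'|\ge\varepsilon|X|.
$$

**Lemma 6.** *Every nonempty $S\subseteq V$ contains a homogeneous set $X$ with $|X|\ge c|S|$.*

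*Proof.* Write $\|g\|^2=\frac1n\sum_v g(v)^2$. Choose a nonempty $X\subseteq S$ maximising
$$
\|f_X\|^2+\varepsilon^3\log_2|X| .
$$
Comparison with $S$ gives $\varepsilon^3\log_2(|S|/|X|)\le1$, so $|X|\ge c|S|$.

Let $X'\subseteq X$ have size $\lambda|X|$, where $\varepsilon\le\lambda<1$, and put $X''=X\setminus X'$. Then $f_X=\lambda f_{X'}+(1-\lambda)f_{X''}$. The variance identity and the maximality of $X$ give
$$
\begin{aligned}
\lambda\|f_{X'}-f_X\|^2+(1-\lambda)\|f_{X''}-f_X\|^2
&=\lambda\|f_{X'}\|^2+(1-\lambda)\|f_{X''}\|^2-\|f_X\|^2\\
&\le\varepsilon^3\Big(\lambda\log_2\frac1\lambda+(1-\lambda)\log_2\frac1{1-\lambda}\Big)\le\varepsilon^3 .
\end{aligned}
$$
So $\|f_{X'}-f_X\|\le\varepsilon$, and Cauchy–Schwarz finishes the proof. $\square$

Call distinct vertices $u,v$ *twins* if $(N(u)\cap N(v))\setminus F$ contains an $(r-1)$-clique for every $F\subseteq V$ with $|F|\le\varepsilon n$.

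**Lemma 7.** *Among any $k$ vertices, some two are twins.*

*Proof.* The $k$ vertices contain a homogeneous set $X$ with $|X|\ge ck\ge1/\varepsilon$. Put $f=f_X$ and $Y=\{y\in V:f(y)\ge\mu\}$. Since $\sum_y f(y)\ge\delta(G)$, we have $|Y|\ge\tau n$. Hence $q(Y)\ge\mu n^2$.

We thin a random common neighbourhood so that it resembles a uniform sample of $Y$. Choose $u,v\in X$ independently and uniformly. Form $T$ by keeping each $y\in Y\cap N(u)\cap N(v)$ independently with probability $\mu^2/f(y)^2$. For distinct $x,y\in Y$, a random vertex of $X$ is adjacent to both with probability $f(x)f_{X\cap N(x)}(y)$. Therefore
$$
\mathbb P(x,y\in T)=\mu^4\,\frac{f_{X\cap N(x)}(y)^2}{f(y)^2}.
$$
Since $f(y)\ge\mu$ and $2\mu^2\le1$, this differs from $\mu^4$ by at most $|f_{X\cap N(x)}(y)-f(y)|$.

For fixed $x\in Y$ we have $|X\cap N(x)|\ge\mu|X|$, so by homogeneity these differences sum over $y$ to at most $\varepsilon n$. The diagonal pairs contribute a total error of at most $n$. Thus
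$$
\mathbb E\,q(T)\ge\mu^4q(Y)-\varepsilon n^2-n\ge4\varepsilon n^2 .
$$
The event $u=v$ has probability at most $\varepsilon$, and always $q(T)\le n^2$. So some outcome has $u\ne v$ and $q(T)\ge3\varepsilon n^2$. For this outcome and any $F$ with $|F|\le\varepsilon n$,
$$
q(T\setminus F)\ge q(T)-2|F|n\ge\varepsilon n^2 .
$$
By Lemma 5(b), $u$ and $v$ are twins. $\square$

**Lemma 8.** *Let $A,B\subseteq V$ be disjoint, with $|A|,|B|\ge\gamma n$ and $|A\cup B|\ge(1-\mu)n$. Then $A\cup B$ contains an $(r+1)$-clique meeting both $A$ and $B$.*

*Proof.* We may assume $|A|\le n/2$. Every vertex has at least $(\tau+2\mu)n$ neighbours in $A\cup B$, and hence at least $2\mu n$ in $B$.

Apply Lemma 6 to $A$ to get a homogeneous set $X$. Since $\sum_{y\in B}f_X(y)\ge2\mu n$, at least $\mu n$ vertices $y\in B$ have $f_X(y)\ge\mu$. Apply Lemma 6 to these vertices to get a homogeneous set $Y$. Then
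$$
|X|,|Y|\ge c\gamma n,\qquad e(X,Y)\ge\mu|X||Y|. \tag{2}
$$
From now on the roles of $X$ and $Y$ are symmetric.

The function $(f_X+f_Y)/2$ sums to at least $(\tau+2\mu)n$ over $A\cup B$. So it is at least $\tau+\mu$ on at least $\mu n$ vertices of $A\cup B$. At each such vertex, the larger of $f_X,f_Y$ is at least $\tau+\mu$, and the smaller is at least $2\tau+2\mu-1\ge2\mu$. Interchanging $X$ and $Y$ if necessary, we obtain $Z\subseteq A\cup B$ with
$$
|Z|\ge\mu n/2,\qquad f_X\ge2\mu\ \text{ on }Z,\qquad f_Y\ge\tau+\mu\ \text{ on }Z .
$$

By (2), the set $X'=\{x\in X:f_Y(x)\ge\mu/2\}$ has size at least $\mu|X|/2$. Homogeneity of $X$ gives
$$
\sum_{z\in Z}f_{X'}(z)\ge2\mu|Z|-\varepsilon n\ge\mu^2n/2 .
$$
So for some $x\in X'$, the sets $Y'=Y\cap N(x)$ and $Z'=Z\cap N(x)$ satisfy $|Y'|\ge\mu|Y|/2$ and $|Z'|\ge\mu^2n/2$. Homogeneity of $Y$ now gives
$$
\frac{e(Y',Z')}{|Y'|}=\sum_{z\in Z'}f_{Y'}(z)\ge(\tau+\mu)|Z'|-\varepsilon n\ge\Big(\tau+\frac\mu2\Big)|Z'| .
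$$
Since $\frac\mu2|Y'||Z'|\ge\mu^4c\gamma n^2/8>bn$, Lemma 3(b) yields an $r$-clique in $Y'\cup Z'\subseteq N(x)$ that meets $Y'$. Adding $x$ gives an $(r+1)$-clique in $A\cup B$ that meets both $X$ and $Y$. $\square$

## 5. Chains

For distinct vertices $u,v$, a *$u$–$v$ chain* is a set $C$ containing $u$ and $v$ such that both $C\setminus\{u\}$ and $C\setminus\{v\}$ are tileable.

**Lemma 9.** *There is $U\subseteq V$ with $|U|\ge(1-\mu)n$ and the following property. For all distinct $u,v\in U$ and all $F\subseteq V\setminus\{u,v\}$ with $|F|\le\gamma n/2$, some $u$–$v$ chain of size at most $2kr$ avoids $F$.*

*Proof.* Let $\Gamma$ be the graph on $V$ whose edges are the pairs of twins. By Lemma 7 it has no independent set of size $k$. Hence each of its induced subgraphs has fewer than $k$ components. Choose $W\subseteq V$ maximising
$$
\gamma n\cdot(\text{number of components of }\Gamma-W)-|W| .
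$$
The maximum is nonnegative, so $|W|\le k\gamma n$. By maximality, no component of $\Gamma-W$ can be disconnected by deleting fewer than $\gamma n$ vertices. Let $D_1,\dots,D_t$ be the components with at least $2\gamma n$ vertices, and let $U$ be their union. Then $t<k$ and $|V\setminus U|\le3k\gamma n=3\varepsilon n$.

Now let $u,v,F$ be given. We join the sets $D_i$ by disjoint $(r+1)$-cliques $Q_1,\dots,Q_{t-1}$ of $G$. At step $i$, the set $F_i=F\cup\{u,v\}\cup Q_1\cup\dots\cup Q_{i-1}$ has fewer than $\gamma n$ vertices. Since $3\varepsilon+\gamma\le\mu$, Lemma 8 applies to
$$
A=(D_1\cup\dots\cup D_i)\setminus F_i,\qquad B=(D_{i+1}\cup\dots\cup D_t)\setminus F_i .
$$
It gives $Q_i\subseteq A\cup B$ containing vertices $x_i\in A$ and $y_i\in B$. Renumber $D_{i+1},\dots,D_t$ so that $y_i\in D_{i+1}$.

Form $\Gamma'$ from $\Gamma[U]$ by deleting $F$ and all the sets $Q_i\setminus\{x_i,y_i\}$, and adding the edges $x_iy_i$. Fewer than $\gamma n$ vertices were deleted, so what remains of each $D_i$ is connected. Hence $\Gamma'$ is connected. Let $u=v_0,v_1,\dots,v_h=v$ be a shortest $u$–$v$ path in $\Gamma'$. The vertices $v_0,v_2,v_4,\dots$ are independent in $\Gamma$, so $h<2k$.

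We choose pairwise disjoint $(r-1)$-cliques $S_j\subseteq N_G(v_{j-1})\cap N_G(v_j)$, for $1\le j\le h$, avoiding $F$ and the path.

- If $\{v_{j-1},v_j\}=\{x_i,y_i\}$ for some $i$, take $S_j=Q_i\setminus\{x_i,y_i\}$.
- Otherwise $v_{j-1}$ and $v_j$ are twins. Choose $S_j$ avoiding $F$, the path, all the $Q_i$ and all earlier choices. This forbids fewer than $\varepsilon n$ vertices.

Let $C$ consist of the path and the sets $S_j$, so that $|C|=hr+1\le2kr$. The cliques $S_j\cup\{v_j\}$ partition $C\setminus\{u\}$, and the cliques $S_j\cup\{v_{j-1}\}$ partition $C\setminus\{v\}$. $\square$

Fix this set $U$. An *absorber* for an $r$-set $S$ is a set $A_S$, disjoint from $S$, such that both $A_S$ and $A_S\cup S$ are tileable.

**Corollary 10.** *Let $S\subseteq U$ be an $r$-set, and let $S\subseteq F\subseteq V$ with $|F|\le\gamma n/3$. Then $S$ has an absorber of size at most $2kr^2$ that avoids $F$.*

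*Proof.* Every vertex of $U\setminus F$ has at least $\tau n$ neighbours in $U\setminus F$. So by Lemma 5 there is an $r$-clique $K=\{w_1,\dots,w_r\}\subseteq U\setminus F$. Write $S=\{u_1,\dots,u_r\}$. Applying Lemma 9 $r$ times, choose pairwise disjoint $u_i$–$w_i$ chains $C_i$ of size at most $2kr$ with $C_i\cap(F\cup K)=\{u_i,w_i\}$. Then
$$
A_S=\bigcup_i\big(C_i\setminus\{u_i\}\big)\qquad\text{and}\qquad A_S\cup S=K\cup\bigcup_i\big(C_i\setminus\{w_i\}\big)
$$
are both tileable. $\square$

## 6. Proof of Theorem 2

**The reservoir.** Every $v\in V$ has at least $(\tau+2\mu)n$ neighbours in $U$. By Lemma 5, we can greedily fix at least $2\mu n/r$ disjoint $(r-1)$-cliques in $N(v)\cap U$.

Let $R$ contain each vertex of $U$ independently with probability $p$, and put $\xi=p^{r-1}\mu/r$. For each $v$, the number of its fixed cliques that lie in $R$ is binomial with mean at least $2\xi n$. By Chernoff's inequality, it is less than $\xi n$ with probability at most $e^{-\xi n/4}$. Also $|R|\le2pn$ with probability at least $1/2$. So we can fix $R$ such that $m=|R|\le2pn$ and
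$$
N(v)\cap R\ \text{ contains at least }\xi n\text{ disjoint }(r-1)\text{-cliques, for every }v\in V. \tag{3}
$$

**The absorbing set.** Add $m$ further vertices of $U$ to $R$, and list the resulting set as $P=\{z_1,\dots,z_{2m}\}$ with $R$ in the even positions. Call an $r$-subset of $P$ *short* if any two of its indices differ by less than $2r$. There are at most $2m\cdot2^{2r-1}=4^rm$ short sets.

Using Corollary 10, greedily choose pairwise disjoint absorbers $A_S\subseteq V\setminus P$, one for each short set $S$. This is possible because the number of vertices used, including $P$, never exceeds
$$
2m+4^rm\cdot2kr^2\le6kr^24^r\,pn=\gamma n/3 .
$$
Let $A$ be the union of $P$ and all the $A_S$.

**The factor.** By Lemma 4, we can tile $V\setminus A$ apart from a set $L$ with $|L|\le b/\mu<\xi n/r$. By (3), we can greedily extend the vertices of $L$ to disjoint $r$-cliques, each using $r-1$ vertices of $R$.

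The vertices still uncovered are those of the absorbers and of a set $P'$ with $P\setminus R\subseteq P'\subseteq P$. Since $r$ divides $n$ and every $|A_S|$, it divides $|P'|$. Cut $P'$, in the order of the list, into consecutive blocks of $r$ vertices. Every block is short, because $P'$ contains all the odd positions.

For each block $S$, tile $A_S\cup S$. For every other short set $S$, tile $A_S$. This completes a $K_r$-factor of $G$. $\blacksquare$

## 7. Sharpness

We use the construction of [2], together with the usual two-clique example when $\varrho=0$.

**Proposition 11.** *Let $r>\ell\ge2$, $\varrho=\varrho_\ell(r-1)$ and $\tau_0=1/(2-\varrho)$. For all $\mu,\alpha>0$ and all sufficiently large $n$, there is an $n$-vertex graph $G$ with $\delta(G)\ge(\tau_0-\mu)n$ and $\alpha_\ell(G)\le\alpha n$ that has no $K_r$-factor.*

*Proof.* If $\varrho=0$, take two disjoint cliques of order $n/2+O(1)$, one of which has order not divisible by $r$.

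Suppose $\varrho>0$, and put $\eta=\min\{\varrho,\mu\}/4$. Turán's theorem gives $\varrho<1$, so $\tau_0<1$. By the definition of $\varrho$, there is a $K_{r-1}$-free graph on some number $N\ge\eta^{-2}$ of vertices, with at least $(\varrho-\eta)\binom N2$ edges and $\ell$-independence number at most $\alpha\eta N$. Choose an induced subgraph $H$, of order $h$, maximising
$$
|E(H)|-(\varrho-2\eta)\binom h2 .
$$
Comparison with the whole graph gives $\binom h2\ge\eta\binom N2$. Hence $h\ge\eta N\ge1/\eta$ and $\alpha_\ell(H)\le\alpha h$. Comparison with $H$ minus one vertex gives
$$
\delta(H)\ge(\varrho-2\eta)(h-1)\ge(\varrho-3\eta)h .
$$

Keep $H$ fixed and let $n\to\infty$. Replace the vertices of $H$ by independent sets whose sizes differ by at most one and sum to $m=\lfloor\tau_0n\rfloor$. Replace its edges by complete bipartite graphs. The resulting graph $H'$ is $K_{r-1}$-free and has $\delta(H')\ge(\varrho-3\eta)m-O(1)$. A $K_\ell$-free set in $H'$ projects to a $K_\ell$-free set in $H$, so $\alpha_\ell(H')\le\alpha m+O(1)$.

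Form $G$ from $H'$ by adding a vertex $v$ and a clique of order $n-m-1$. Join both completely to $H'$, but not to each other. Since $G[N(v)]=H'$, no $r$-clique contains $v$, so $G$ has no $K_r$-factor. Also $\alpha_\ell(G)\le\alpha_\ell(H')+\ell\le\alpha n$ for large $n$.

Finally, $v$ has degree $m$, and the vertices of the added clique have degree $n-2$. Since $1-(1-\varrho)\tau_0=\tau_0$, each vertex of $H'$ has degree at least
$$
n-m+(\varrho-3\eta)m-O(1)\ge(\tau_0-3\eta)n-O(1)\ge(\tau_0-\mu)n.\qquad\square
$$

Theorem 2 and Proposition 11 together prove Theorem 1.
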